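\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\artanh}{artanh}

\title{Scalar field excursions in static spacetimes - the case of sources without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We prove, for the full Einstein equations and with no spatial symmetry, that a static source always contains points where the scalar field is within an explicit Planckian distance of its value at infinity. The constant is optimal under our energy condition. We also show that the excursion over the whole source is at most logarithmic in its size.
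\end{abstract}

\section{Introduction}
A scalar field which varies in space carries energy, so gravity limits how far an isolated body can move it from its vacuum value. We study this limitation on a four-dimensional spacetime $(\tilde M,\tilde g)$ governed by the Einstein equations
\begin{equation}\label{einstein}
Ric(\tilde g)-\frac12R(\tilde g)\tilde g=2\phi^*G-|d\phi|^2_{\tilde g}\,\tilde g+8\pi T.
\end{equation}
Here $\phi$ is a smooth map into an arbitrary Riemannian manifold $(Z,G)$, the field space. The tensor $T$ gathers everything except the kinetic term of $\phi$: matter, gauge fields and any potential. We impose no field equation on $\phi$, so its coupling to the sources is arbitrary. In this normalization, a unit of length in $Z$ corresponds to $\sqrt2\,M_{Pl}$ for a canonically normalized field, $M_{Pl}$ being the reduced Planck mass.
\par By a \textit{static solution} $(M,g,N,\phi)$ we mean a smooth solution of (\ref{einstein}) of the form
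$$\tilde g=-N^2dt^2+g,$$
where $g$, $N$ and $\phi$ do not depend on $t$, and $(M,g)$ is a connected, oriented, complete Riemannian $3$-manifold. The complement of a compact set is required to be diffeomorphic to the exterior of a ball in $\R^3$, with
\begin{equation}\label{asympt}
\begin{array}{c}
\displaystyle g_{ij}=\Big(1+\frac{2m}{|x|}\Big)\delta_{ij}+O(|x|^{-1-\varepsilon}),\qquad N=1-\frac m{|x|}+O(|x|^{-1-\varepsilon}),\\[3mm]
|d\phi|=O(|x|^{-1-\varepsilon}),
\end{array}
\end{equation}
for some $0<\varepsilon<1$. The first two expansions may be differentiated three times. They contain the same constant $m$ because the ADM and Komar masses of an isolated static system agree \cite{Bei}. The lapse $N$ is positive in the interior of $M$. If $M$ has a boundary, we ask that it be a \textit{horizon}: a compact minimal surface on which $N=0$ and $\kappa:=|\nabla N|>0$.
\par Let $\rho$ be the energy density of $T$ and let $P$ be the sum of its three principal pressures. With $\Delta_g=\dv_g\nabla$, the equations (\ref{einstein}) imply
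\begin{equation}\label{system}
\begin{cases}
R(g)=2|d\phi|^2+16\pi\rho,\\
\Delta_gN=4\pi(\rho+P)N.
\end{cases}
\end{equation}
Integrating the second equation splits the mass as
\begin{equation}\label{komar}
m=\mu(M)+m_H,\qquad d\mu=(\rho+P)N\,dv_g,\qquad m_H=\frac1{4\pi}\int_{\partial M}\kappa\,d\sigma_g.
\end{equation}
We call the open set $\mathcal S=\{\rho+P>0\}$ the \textit{source}. The \textit{excursion} at a point $p$ is the least length covered in field space on the way from $p$ to infinity,
$$D(p)=\inf\Big\{\int|d\phi(c')|_G\ :\ c\text{ is a path in $M$ from $p$ to infinity}\Big\}.$$
It is at least the distance in $Z$ from $\phi(p)$ to the asymptotic value of $\phi$.
\par The problem of bounding $D$ was raised by Nicolis \cite{Nic}. He argued that, unless the experiment collapses to a black hole, the variation of the field in empty space obeys an absolute bound of order $M_{Pl}$. He also argued that inside the sources the variation grows only like the logarithm of their size. His arguments rest on spherical symmetry or on the Newtonian approximation. The question later became part of the study of the distance conjecture of Ooguri and Vafa \cite{OogVaf}, under the name of transplanckian censorship. Klaewer and Palti \cite{KlaPal} examined static spherical configurations, including strongly curved ones, and Draper and Farkas \cite{DraFar} examined explicit Kaluza--Klein solutions. For spherical stars, Tsuchida, Kawamura and Watanabe \cite{TKW} had earlier extended Buchdahl's inequality to scalar-tensor theories. To our knowledge, neither of the two bounds has been established for strongly gravitating sources of general shape.
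\par We fix $\Omega>0$ and assume the energy condition
\begin{equation}\label{energy}
P\leq\Omega\rho,
\end{equation}
which Andr\'easson \cite{And} used in spherical symmetry. The dominant energy condition implies (\ref{energy}) with $\Omega=3$. Gauge fields, collisionless matter and non-negative potentials satisfy it with $\Omega=1$. We set
$$\gamma=\frac\Omega{1+\Omega}\qquad\text{and}\qquad\beta=\arcsin\gamma,$$
so that (\ref{energy}) reads $P\leq\gamma(\rho+P)$. Our main result is the absolute bound.

\begin{theo}\label{thm main}
Let $(M,g,N,\phi)$ be a static solution without horizon, with $m>0$, which satisfies (\ref{energy}). Then there is a point $p\in\mathcal S$ such that
$$D(p)<\arcsin\frac\Omega{1+\Omega}.$$
For every $\Omega>0$, this constant cannot be replaced by a smaller one.
\end{theo}

\begin{rem}\label{rem gap}
The examples which prove optimality have $\rho=P=0$ outside a shell, but keep a trace-free stress there. If $T$ is required to have compact support, we show that the best constant lies between $\sqrt2\artanh(\gamma/\sqrt2)$ and $\arcsin\gamma$. We do not determine it exactly. The two numbers are $0.5225\ldots$ and $0.5235\ldots$ for $\Omega=1$, and $0.835\ldots$ and $0.848\ldots$ for $\Omega=3$.
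\end{rem}

For a body bounded by a level surface of the field, whatever its shape, the bound holds at every exterior point.

\begin{cor}\label{cor physical}
Consider a static solution without horizon, with $m>0$ and $Z=\R$. Assume that $T$ satisfies the dominant energy condition and vanishes outside a compact domain $K$, and that $\phi$ is constant on $\partial K$. Then, outside $K$, the canonically normalized field differs from its value at infinity by less than $\sqrt2\arcsin(3/4)\,M_{Pl}<1.2\,M_{Pl}$.
\end{cor}

The next theorem says how much of the mass may lie at a large excursion, and it allows black holes. We call \textit{phase} any locally Lipschitz function $\theta:M\to\R$ which tends to $0$ at infinity and satisfies $|\nabla\theta|\leq|d\phi|$ almost everywhere. For instance, $\min(D,a)$ is a phase for every $a>0$.

\begin{theo}\label{thm mass}
Let $(M,g,N,\phi)$ be a static solution which satisfies (\ref{energy}) and $\rho+P\geq0$. Then every phase $\theta$ satisfies
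\begin{equation}\label{sine}
\int_M\sin(\theta-\beta)\,d\mu\leq\frac1{4\pi}\int_{\partial M}\kappa\cos\theta\,d\sigma_g.
\end{equation}
In particular, if there is no horizon and $\beta<a\leq\beta+\frac\pi2$, then
\begin{equation}\label{fraction}
\mu\big(\{D\geq a\}\big)\leq\frac\gamma{\gamma+\sin(a-\beta)}\,m.
\end{equation}
If there is a horizon and $D\geq\pi$ on it, then $m_H\leq\frac\gamma{1+\gamma}\,m$.
\end{theo}

Thus, if gauge fields keep the scalars at an excursion $\pi$ or more on the horizon, the horizon carries at most a third of the mass. Our last result is the logarithmic bound. We write $\log^+=\max(\log,0)$.

\begin{theo}\label{thm log}
In the setting of Theorem \ref{thm main}, assume also that $\rho+P\geq0$ and that $T$ satisfies the null energy condition. Let $K$ be a compact set containing $\mathcal S$. Let $L$ be its light-crossing time, that is its diameter for the metric $N^{-2}g$, and let $\ell^{-1}=\sup_M|d\phi|$. Then
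$$\max_KD\leq\beta+3+2\log^+\frac L\ell.$$
\end{theo}

Logarithmic growth does occur under the dominant energy condition (Proposition \ref{prop log}), although we do not claim that the factor $2$ is optimal. In particular, no absolute bound can hold at all points of the source.

\bigskip
We comment briefly on the methods. Applying the positive mass theorem to a conformal change of a static metric is an idea of Bunting and Masood-ul-Alam \cite{BunMas}, developed for stars by Lindblom and Masood-ul-Alam \cite{LinMas}. Their conformal factors are functions of the lapse. We take instead the exact scalar-flat conformal factor $u$, and we combine it with the lapse and the excursion into the complex function $\zeta=u^2e^{i\theta}/N$. A divergence inequality then forces $\zeta$ to send part of the source into the disc $\{|\zeta-1|<\gamma|\zeta|\}$. Seen from the origin, this disc has half-angle $\arcsin\gamma$. Theorem \ref{thm log} also uses the focusing of light. That focusing limits the excursion along a null geodesic was shown by Herderschee and Wall \cite{HerWal}, and our Lemma \ref{lem ray} relies on the same mechanism.

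\medskip
\textbf{Outline of the paper}. In Section 2 we construct the conformal factor.
\par Section 3 contains the two estimates on the scalar field. One is obtained from a vector field on $M$, and the other along light rays.
\par The upper bounds are deduced in Section 4, which ends with an extension to rotating sources.
\par Section 5 gives the examples. A one-dimensional lemma is left to the Annex.

\section{Existence of a scalar-flat conformal metric}
We use the positive mass theorem in the following form (\cite{SchYau}; the case with boundary follows by doubling, see \cite{Mia}). \textit{A complete asymptotically flat $3$-manifold with non-negative integrable scalar curvature, whose boundary is empty or is a compact minimal surface, has non-negative ADM mass.}

\begin{lemma}\label{lem factor}
Let $(M,g,N,\phi)$ be a static solution satisfying (\ref{energy}). If it has a horizon, assume also that $\rho\geq0$. Then there is a smooth function $u>0$ such that
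\begin{equation}\label{eq u}
8\Delta_gu=R(g)u\ \text{ in }M,\qquad\partial_\nu u=0\ \text{ on }\partial M,
\end{equation}
and $u=1+A|x|^{-1}+O(|x|^{-1-\varepsilon})$. This expansion may be differentiated twice, and
\begin{equation}\label{pmt}
m+2A\geq0.
\end{equation}
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lem factor}:]
\textbf{First case:} $R(g)\geq0$. This holds whenever $\rho\geq0$. By (\ref{asympt}), $R(g)=O(|x|^{-3-\varepsilon})$. The operator $-8\Delta_g+R(g)$, with the Neumann condition, is an isomorphism between the usual weighted spaces of decaying functions \cite{Bar,Max}. We solve $-8\Delta_gv+R(g)v=-R(g)$ and set $u=1+v$. The maximum principle and the Hopf lemma give $u>0$. The expansion is the standard one for a decaying solution of $\Delta_gv=O(|x|^{-3-\varepsilon})$.
\par\textbf{Second case:} there is no horizon. Let $u_0=N^{(1-\gamma)/2}$. From (\ref{system}),
$$\frac{-8\Delta_gu_0+R(g)u_0}{u_0}=2|d\phi|^2+2(1-\gamma^2)\frac{|\nabla N|^2}{N^2}+16\pi\big(\gamma(\rho+P)-P\big)\geq0.$$
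So $u_0^4g$ has non-negative scalar curvature, and it has an expansion of the same form as $g$. The first case gives a conformal factor $u_1$ for this metric, and we take $u=u_0u_1$.
\par In both cases $u^4g$ is complete and scalar-flat, its boundary is minimal, and its mass is $m+2A$. This proves (\ref{pmt}).
\end{proof}

\section{A priori estimates on the scalar field}
\subsection{A divergence inequality}
Let $u$ be given by Lemma \ref{lem factor} and let $\theta$ be a phase. In the interior of $M$, we set
$$\tau=\frac{u^2}N,\qquad\zeta=\tau e^{i\theta},\qquad|\nabla\zeta|^2=|\nabla\tau|^2+\tau^2|\nabla\theta|^2.$$
Note that $\zeta\to1$ at infinity.

\begin{prop}\label{prop div}
Let $S:\C\to\R$ be $1$-Lipschitz with $S(1)=0$. Consider the locally Lipschitz vector field
$$X=u\nabla u+\frac12\big(S(\zeta)-\tau\big)\nabla N.$$
Then, almost everywhere,
\begin{equation}\label{div}
\dv_gX\geq Q+2\pi N(\rho+P)\big(S(\zeta)-\gamma\tau\big),
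\end{equation}
where
\begin{equation}\label{Q}
Q:=\frac N{4\tau}|\nabla\zeta|^2+\frac\tau{4N}|\nabla N|^2+\frac12\langle\nabla(S\circ\zeta),\nabla N\rangle\geq0.
\end{equation}
Moreover, with $\nu$ the normal pointing to infinity,
\begin{equation}\label{flux}
\lim_{r\to\infty}\int_{|x|=r}\langle X,\nu\rangle\,d\sigma_g=-2\pi(m+2A)\leq0.
\end{equation}
\end{prop}
\begin{proof}[Proof of Proposition \ref{prop div}:]
By (\ref{system}) and (\ref{eq u}),
\begin{align*}
\dv_gX={}&|\nabla u|^2+\frac14u^2|d\phi|^2+\frac12\langle\nabla(S\circ\zeta)-\nabla\tau,\nabla N\rangle\\
&+2\pi\rho u^2+2\pi N(\rho+P)\big(S(\zeta)-\tau\big).
\end{align*}
Since $u^2=N\tau$, the second line equals $2\pi N\big[(\rho+P)S(\zeta)-P\tau\big]$. By (\ref{energy}), this is at least the last term of (\ref{div}). For the first line, we use $2\nabla u/u=\nabla\tau/\tau+\nabla N/N$ to write
$$|\nabla u|^2+\frac14u^2|\nabla\theta|^2=\frac N{4\tau}|\nabla\zeta|^2+\frac\tau{4N}|\nabla N|^2+\frac12\langle\nabla\tau,\nabla N\rangle.$$
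As $|d\phi|\geq|\nabla\theta|$, the first line is at least $Q$. This proves (\ref{div}).
\par The first two terms of $Q$ add up to at least $\frac12|\nabla\zeta||\nabla N|$, and $|\nabla(S\circ\zeta)|\leq|\nabla\zeta|$ almost everywhere. Hence $Q\geq0$.
\par Finally, the fluxes of $u\nabla u$ and $\nabla N$ through large spheres tend to $-4\pi A$ and $4\pi m$, while $S(\zeta)-\tau\to-1$ and $|\nabla N|=O(|x|^{-2})$. Together with (\ref{pmt}), this gives (\ref{flux}).
\end{proof}

\subsection{An estimate along light rays}
\begin{lemma}\label{lem ray}
Consider a static solution without horizon such that $N\leq1$, $|d\phi|\leq\ell^{-1}$ and $T$ satisfies the null energy condition. Let $c$ be a minimizing geodesic of the metric $N^{-2}g$, of length at most $L$. Then $\phi\circ c$ has length at most $3+2\log^+(L/\ell)$.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lem ray}:]
We parametrize $c$ by its arc length $t$ for $N^{-2}g$. The curve $t\mapsto(t,c(t))$ is then a null geodesic of $\tilde g$, with affine parameter $\lambda\in[0,\Lambda]$ given by $d\lambda=N^2dt$. In particular $\Lambda\leq L$. We set $\lambda_0=\ell^2/L$.
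\par\textbf{Step 1:} The two ends. On a piece of $c$ of affine length at most $\lambda_0$, the length of $\phi\circ c$ is at most
$$\frac1\ell\int N\,dt\leq\frac1\ell\Big(L\int N^2dt\Big)^{1/2}\leq\frac{\sqrt{L\lambda_0}}\ell=1.$$
This settles the case $\Lambda\leq2\lambda_0$. Otherwise it remains to treat $[\lambda_0,\Lambda-\lambda_0]$.
\par\textbf{Step 2:} The middle. The null geodesic is achronal, because a timelike curve joining two of its points would project to a path shorter than the corresponding piece of $c$. Its index form is therefore non-negative (\cite{BEE}, Chapter 10). Let $k$ be its tangent vector. We evaluate the index form on $fe_1$ and $fe_2$, where $e_1,e_2$ are parallel, orthonormal and orthogonal to $k$, and add. This gives
$$\int_0^\Lambda Ric(\tilde g)(k,k)f^2\,d\lambda\leq2\int_0^\Lambda(f')^2\,d\lambda$$
for every Lipschitz function $f$ vanishing at $0$ and $\Lambda$. Let $w=|d\phi(k)|_G$. By (\ref{einstein}),
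$$Ric(\tilde g)(k,k)=2w^2+8\pi T(k,k)\geq2w^2.$$
Lemma \ref{lem hardy} (see the Annex) now yields
$$\int_{\lambda_0}^{\Lambda-\lambda_0}w\,d\lambda\leq1+\log\frac\Lambda{\lambda_0}\leq1+2\log\frac L\ell.$$
Adding the two ends finishes the proof.
\end{proof}

\section{Bounds on the excursion}
\subsection{The proof of the main theorem}
Optimality is postponed to Section 5.
\begin{proof}[Proof of the bound in Theorem \ref{thm main}:]
Since $m>0$, the source $\mathcal S$ is not empty by (\ref{komar}). Suppose that $D\geq\beta$ on $\mathcal S$. We apply Proposition \ref{prop div} with
$$\theta=\min(D,\beta)\qquad\text{and}\qquad S(\zeta)=\min\big(|\zeta-1|,\gamma|\zeta|\big).$$
On $\mathcal S$ we have $\theta=\beta$, so that
$$|\zeta-1|\geq\operatorname{Im}\zeta=\tau\sin\beta=\gamma\tau.$$
Hence $S(\zeta)=\gamma\tau$ on $\mathcal S$, and the last term of (\ref{div}) vanishes there. Outside $\mathcal S$, both $\rho+P$ and $S(\zeta)-\gamma\tau$ are non-positive, so this term is non-negative. Consequently $\dv_gX\geq Q\geq0$ almost everywhere in $M$. The divergence theorem and (\ref{flux}) force $Q=0$ almost everywhere.
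\par On the open set $\mathcal S$, the identity $S(\zeta)=\gamma\tau$ turns (\ref{Q}) into
$$Q\geq\frac N{4\tau}\Big|\nabla\tau+\frac{\gamma\tau}N\nabla N\Big|^2+(1-\gamma^2)\frac\tau{4N}|\nabla N|^2.$$
As $\gamma<1$, we get $\nabla N=0$ on $\mathcal S$. But $\Delta_gN>0$ on $\mathcal S$ by (\ref{system}), a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor physical}:]
We take $\Omega=3$. By (\ref{asympt}), $\phi$ has a limit $\phi_\infty$ at infinity. Every path from $\mathcal S\subset K$ to infinity meets $\partial K$, so Theorem \ref{thm main} gives $|\phi-\phi_\infty|<\arcsin\frac34$ on $\partial K$. Outside $K$, the Bianchi identity gives $\dv_g(N\nabla\phi)\,d\phi=0$. It follows that $\dv_g(N\nabla\phi)=0$ there, and the maximum principle concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm log}:]
The lapse is subharmonic and tends to $1$, so $N\leq1$ and $N^{-2}g$ is complete. Let $p\in\mathcal S$ be given by Theorem \ref{thm main}. Any $q\in K$ is joined to $p$ by a minimizing geodesic of $N^{-2}g$ of length at most $L$. By Lemma \ref{lem ray}, $D(q)\leq D(p)+3+2\log^+(L/\ell)$.
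\end{proof}

\subsection{The case of a spacetime with horizons}
\begin{proof}[Proof of Theorem \ref{thm mass}:]
The hypotheses give $0\leq\rho+P\leq(1+\Omega)\rho$, so Lemma \ref{lem factor} applies. We use Proposition \ref{prop div} with $S(\zeta)=|\zeta-1|$. The function
$$|\zeta-1|-\tau=\frac{N-2u^2\cos\theta}{|u^2e^{i\theta}-N|+u^2}$$
is Lipschitz up to the horizon, where it equals $-\cos\theta$. If $\nu$ is the normal to $\partial M$ pointing into $M$, then $\langle X,\nu\rangle=-\frac12\kappa\cos\theta$. Moreover,
$$|\zeta-1|\geq\operatorname{Im}\big(e^{i(\beta-\theta)}(\zeta-1)\big)=\gamma\tau+\sin(\theta-\beta),$$
so (\ref{div}) gives $\dv_gX\geq2\pi N(\rho+P)\sin(\theta-\beta)$. The measure $\mu$ is finite by (\ref{komar}). Integrating and using (\ref{flux}), we find
$$2\pi\int_M\sin(\theta-\beta)\,d\mu\leq\frac12\int_{\partial M}\kappa\cos\theta\,d\sigma_g,$$
which is (\ref{sine}).
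\par For $0\leq\theta\leq\pi$ we have $\sin(\theta-\beta)\geq-\gamma$. If there is no horizon, we take $\theta=\min(D,a)$ and write $\mu_a=\mu(\{D\geq a\})$. Then $\mu_a\sin(a-\beta)\leq\gamma(m-\mu_a)$, which is (\ref{fraction}). If $D\geq\pi$ on the horizon, the choice $\theta=\min(D,\pi)$ gives $m_H\leq\gamma(m-m_H)$.
\end{proof}

\subsection{The case of a rotating source}
The proof of the bound in Theorem \ref{thm main} used only (\ref{asympt}), (\ref{system}) and (\ref{energy}), with no sign condition on $\rho$. This allows us to include rotation when the pressures are moderate.

\begin{prop}
Let $\tilde g=-N^2(dt+\omega)^2+g$ and $\phi$ be a $t$-independent solution of (\ref{einstein}), where $\omega$ is a $1$-form on $M$. Assume that $M$ is complete without boundary, that $N>0$, and that (\ref{asympt}) holds with $m>0$. Let $\rho$ and $P$ be measured by the observers $N^{-1}\partial_t$. If (\ref{energy}) holds with $\Omega\leq\frac13$, then $D<\beta$ at some point of $\mathcal S$.
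\end{prop}
\begin{proof}
Let $F=d\omega$ and $\varpi=\frac1{64\pi}N^2F_{ij}F^{ij}\geq0$. The Kaluza--Klein formulas give
$$R(g)=2|d\phi|^2+16\pi\rho-\frac34N^2F_{ij}F^{ij},\qquad\Delta_gN=4\pi(\rho+P)N-\frac14N^3F_{ij}F^{ij}.$$
This is (\ref{system}) for $\rho'=\rho-3\varpi$ and $P'=P-\varpi$. Since $\Omega\leq\frac13$, we have $P'\leq\Omega\rho'$. So $D<\beta$ at a point where $\rho'+P'>0$, and such a point belongs to $\mathcal S$.
\end{proof}

\section{Optimality of the bounds}
All our examples are spherically symmetric, with $M=\R^3$ and $Z=\R$. The field is monotone in the radius, so $D=|\phi-\phi_\infty|$. Any smooth triple $(g,N,\phi)$ defines a tensor $T$ through (\ref{einstein}), and we only need to check the asymptotics and the energy conditions.

\subsection{The absolute bound}
We set $z=1/|x|$ and look for solutions of the form
$$g=\psi(z)^4\delta,\qquad N=\frac{\chi(z)}{\psi(z)},\qquad\phi=\phi(z).$$
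The Euclidean Laplacian of a function $f(z)$ is $z^4f''$. By the covariance of the conformal Laplacian, (\ref{system}) becomes
\begin{equation}\label{ode}
\begin{cases}
\psi''+\frac14(\phi')^2\psi=-2\pi z^{-4}\psi^4\rho\,\psi,\\[1mm]
\chi''+\frac14(\phi')^2\chi=2\pi z^{-4}\psi^4(\rho+2P)\,\chi.
\end{cases}
\end{equation}
The conditions (\ref{asympt}) hold if the three functions are smooth at $z=0$, with $\psi(0)=\chi(0)=1$ and $\psi'(0)=-\chi'(0)=m/2$.

\begin{lemma}\label{lem shell}
Let $(\psi,\chi,\phi)$ solve (\ref{ode}) with $\rho=P=0$ in a neighbourhood of $[0,z_0]$, with $\psi,\chi>0$ and $\phi'\geq0$. Assume that the numbers $a_0=(\psi'/\psi)(z_0)$ and $b_0=-(\chi'/\chi)(z_0)$ satisfy
$$a_0>0\qquad\text{and}\qquad1<\frac{b_0}{a_0}<\frac{1+\gamma}{1-\gamma}.$$
Then the restriction to $[0,z_0]$ extends smoothly to $\R^3$ in such a way that $0\leq P\leq\Omega\rho$ and $\phi'\geq0$, and that $\psi$, $\chi$ and $\phi$ are constant for large $z$.
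\end{lemma}
\begin{proof}[Proof of Lemma \ref{lem shell}:]
For small $\delta>0$, we multiply $\phi'$ by a cut-off function equal to $1$ for $z\leq z_0$ and to $0$ for $z\geq z_0+\delta$. Let $\eta_\delta\geq0$ be smooth, supported in $(z_0,z_0+\delta)$, with integral $1$. With the new $\phi$, we continue $\psi$ and $\chi$ as solutions of the linear equations
$$\psi''+\tfrac14(\phi')^2\psi=-a\eta_\delta\psi,\qquad\chi''+\tfrac14(\phi')^2\chi=b\eta_\delta\chi.$$
As $\delta\to0$, the oscillations of $\psi$ and $\chi$ on $[z_0,z_0+\delta]$ tend to zero, and
$$\psi'(z_0+\delta)\to(a_0-a)\psi(z_0),\qquad\chi'(z_0+\delta)\to(b-b_0)\chi(z_0),$$
locally uniformly in $a$ and $b$. By the intermediate value theorem, there are $a_\delta\to a_0$ and $b_\delta\to b_0$ for which these derivatives vanish. The functions $\psi$ and $\chi$ are then positive, and constant for $z\geq z_0+\delta$. By (\ref{ode}), $\rho\geq0$ and $\rho+2P=(b_\delta/a_\delta)\rho$. Since $\frac{1+\gamma}{1-\gamma}=1+2\Omega$, we get $0\leq P\leq\Omega\rho$ for small $\delta$.
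\end{proof}

If $\phi(0)=0$, the extension satisfies $D\geq\phi(z_0)$ on $\mathcal S$.

\begin{proof}[End of the proof of Theorem \ref{thm main}:]
The functions
$$\psi=\cos\frac z2+\sin\frac z2,\qquad\chi=\cos\frac z2-\sin\frac z2,\qquad\phi=z$$
solve (\ref{ode}) with $\rho=P=0$ and $m=1$ on $[0,\frac\pi2)$. They give
$$a_0=\frac{\chi(z_0)}{2\psi(z_0)}>0,\qquad\frac{b_0}{a_0}=\frac{1+\sin z_0}{1-\sin z_0}.$$
So Lemma \ref{lem shell} applies for every $0<z_0<\beta$, and it provides a static solution with $D\geq z_0$ on its source.
\end{proof}

To justify Remark \ref{rem gap}, we take as exterior the solution of Fisher and of Janis, Newman and Winicour \cite{JNW}, for which $T=0$. With $c=1/\sqrt2$, it reads
$$\psi=(1+z)^{\frac{1+c}2}(1-z)^{\frac{1-c}2},\qquad\chi=(1+z)^{\frac{1-c}2}(1-z)^{\frac{1+c}2},\qquad\phi=\sqrt2\artanh z.$$
Here $a_0=\frac{c-z_0}{1-z_0^2}$ and $\frac{b_0}{a_0}=\frac{c+z_0}{c-z_0}$, so Lemma \ref{lem shell} applies for $0<z_0<\gamma c$. The resulting $T$ is supported in a shell, and $\phi(z_0)$ comes arbitrarily close to $\sqrt2\artanh(\gamma/\sqrt2)$.

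\subsection{The logarithmic bound}
The next examples are a relativistic version of the scale-invariant sources of \cite{Nic}.

\begin{prop}\label{prop log}
There are static solutions satisfying the hypotheses of Theorem \ref{thm log} with $\Omega=1$, as well as the dominant energy condition, for which $\max_KD$ is arbitrarily large and
$$\max_KD\geq\frac1{20}\log\frac L\ell-C,$$
where $C$ is a universal constant.
\end{prop}
\begin{proof}[Proof of Proposition \ref{prop log}:]
We write $g=(1-\xi)^{-1}dr^2+r^2g_{S^2}$. A dot denotes the derivative in $s=\log r$, and we set $v=\dot\phi$ and $h=\dot N/N$. For large $\sigma$, let $0\leq\eta(s)\leq\frac1{10}$ be smooth, supported in $[0,\sigma+1]$, and equal to $\frac1{10}$ on $[1,\sigma]$. Starting from $\xi=v=0$ for $s\leq0$, we solve
$$\dot\xi=-\xi+(1-\xi)v^2+\eta,\qquad(1-\xi)\dot v=\eta-\Big(1-\frac\eta2\Big)v,\qquad h=\frac\xi{2(1-\xi)}+\frac{v^2}2.$$
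These equations say, in this order, that $8\pi r^2\rho=\eta$, that $r^2\Box_{\tilde g}\phi=\eta$, and that the radial pressure of $T$ vanishes. The Bianchi identity then gives $P=(h+2v)\rho$.
\par The square $0\leq\xi,v\leq\frac15$ is invariant. In it $0\leq h\leq\frac15$, so $0\leq P\leq\rho$. The two tangential pressures equal $P/2$, hence all the energy conditions hold. For $s\geq\sigma+1$ we have $T=0$ and $\xi+v\leq Ce^{\sigma-s}$. The exterior therefore belongs to the family of \cite{JNW}, and it satisfies (\ref{asympt}) in isotropic coordinates once $N$ is normalized at infinity. The mass is positive by (\ref{komar}).
\par Let $K=\{r\leq e^{\sigma+1}\}$. The bounds on $h$ give $N\geq e^{-\sigma}/C$, so $L\leq Ce^{2\sigma}$. Also $|d\phi|\leq v/r\leq\frac15$, so $\ell\geq5$. On $[1,\sigma]$ we have $\dot v\geq\frac1{10}-v$ whenever $v\leq\frac1{10}$, which gives $v\geq\frac1{10}(1-e^{1-s})$. Thus $D\geq(\sigma-2)/10$ on the sphere $\{s=1\}\subset\mathcal S$, and the proposition follows.
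\end{proof}

\section{Annex}
The proof of Lemma \ref{lem ray} needed the following inequality of Hardy type.

\begin{lemma}\label{lem hardy}
Let $w\geq0$ be continuous on $[0,\Lambda]$. Assume that $\int_0^\Lambda w^2f^2\leq\int_0^\Lambda(f')^2$ for every Lipschitz function $f$ vanishing at $0$ and $\Lambda$. Then, for $0<\lambda_0<\Lambda/2$,
$$\int_{\lambda_0}^{\Lambda-\lambda_0}w\,d\lambda\leq1+Y,\qquad\text{where }Y=\log\frac{\Lambda-\lambda_0}{\lambda_0}.$$
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lem hardy}:]
Let $J=\lambda(\Lambda-\lambda)/\Lambda$ and $y=\log\frac\lambda{\Lambda-\lambda}$, so that $d\lambda=J\,dy$ and $(\sqrt J)''=-\frac14J^{-3/2}$. We take
$$f=\sqrt J\,H(y),\qquad H(y)=\min\big(1,e^{(Y-|y|)/2}\big).$$
This function is affine in $\lambda$ near each endpoint and vanishes there, so it is admissible. An integration by parts gives
$$\int_0^\Lambda(f')^2d\lambda=\int_\R\Big((H')^2+\frac14H^2\Big)dy=\frac Y2+1.$$
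On $[\lambda_0,\Lambda-\lambda_0]$ we have $f^2=J$. By the Cauchy--Schwarz inequality,
$$\Big(\int_{\lambda_0}^{\Lambda-\lambda_0}w\,d\lambda\Big)^2\leq\int_{\lambda_0}^{\Lambda-\lambda_0}\frac{d\lambda}J\int_0^\Lambda w^2f^2d\lambda\leq2Y\Big(\frac Y2+1\Big)\leq(1+Y)^2.$$
\end{proof}

\end{document}
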